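\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Var{\operatorname{Var}}
\def\tr{\operatorname{tr}}
\def\e{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{The Threshold for Giant Cycles in Percolated Vietoris--Rips Complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Build the Vietoris--Rips complex over a Poisson point process on a large $d$-dimensional flat torus, and keep each $k$-dimensional face independently with probability $p$. A $k$-cycle is giant if it is homologically nontrivial in the torus. For all $2\le k\le d-1$ we determine the threshold for giant rational $k$-cycles asymptotically as the intensity $t$ grows, uniformly in the size of the torus. It equals $c_{d,k}/t$, where $c_{d,k}$ is given by a variational formula. Below the threshold there is no giant cycle, and above it every homology class of the torus is represented. The transition is discontinuous. The same results hold for the \v Cech complex.

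\section{Introduction}

The local statistics of random geometric complexes are well understood. For the Vietoris--Rips and \v Cech complexes over a Poisson point process, Akinwande and Reitzner \cite{AR} found the covariance structure of the $f$-vector and proved multivariate central limit theorems in all regimes. Much less is known about a global question: when do the cycles of such a complex begin to see the space from which the points were sampled?

For $1$-cycles this is percolation. The analogue for surfaces goes back to Aizenman et al.\ \cite{ACCFR}, and Bobrowski and Skraba \cite{BS} formulated it in all dimensions under the name \emph{homological percolation}. Its basic problem is whether $k$-cycles spanning a large $d$-dimensional torus appear at a critical value which does not depend on the size of the torus. For $2\le k\le d-2$ this has been proved only in self-dual models. In this paper we solve the problem asymptotically for spread-out complexes, for all $k$ and $d$, and we identify the critical value.

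\bigskip
Let $\eta_t$ be a Poisson point process of intensity $t$ on the torus $\T_L=\R^d/L\Z^d$, where $L$ is a large integer. The \emph{Vietoris--Rips complex} consists of all subsets of $\eta_t$ of diameter at most one. We keep its $(k-1)$-skeleton, and we keep each $k$-face independently with probability
$$p=c/t .$$
The resulting $k$-dimensional complex is denoted by $\cR_c$. It is a soft random geometric complex, see e.g.\ \cite{C}, and a continuum version of plaquette percolation. After rescaling $\T_L$ to unit volume, $L\to\infty$ with fixed $t$ is the thermodynamic regime of \cite{AR}, and $L,t\to\infty$ is the dense regime. Mapping each simplex affinely to the torus induces a homomorphism
$$\iota\colon H_k(\cR_c;\Q)\to H_k(\T_L;\Q),$$
and a cycle is called \emph{giant} if its image is not zero.

To describe the threshold, put $\Delta(\sigma)=1$ if $\sigma=(x_0,\dots,x_k)$ has diameter at most one, and $\Delta(\sigma)=0$ otherwise. A \emph{profile} is a symmetric measurable function $q\colon(\R^d)^k\to[0,1]$ with bounded support. Set $I(s)=s+(1-s)\log(1-s)$, with $I(1)=1$, and
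$$
\cA(q)=\frac1{(k+1)!}\int\Delta(\sigma)\prod_{\tau\subset\sigma}q(\tau)\,d\sigma,
\qquad
\cI(q)=\frac1{k!}\int I(q(\tau))\,d\tau,
$$
where the product runs over the $k+1$ facets of $\sigma$. The critical constant is
\begin{equation}\label{eq:cdk}
c_{d,k}=\inf\Big\{\frac{\cI(q)}{\cA(q)}\colon q\text{ is a profile with }\cA(q)>0\Big\}.
\end{equation}

Our main result is Theorem \ref{thm:main}. For $2\le k\le d-1$ and every $c\ne c_{d,k}$ there is a $t_0$ such that, as $L\to\infty$ and uniformly in $t\ge t_0$,
\begin{align*}
\P(\iota=0)&\to1\qquad\text{if }c<c_{d,k},\\
\P(\iota\text{ is surjective})&\to1\qquad\text{if }c>c_{d,k}.
\end{align*}
Thus there is a sharp threshold at $c_{d,k}$ throughout the dense regime, however slowly $t$ grows. In the thermodynamic regime, the lower and the upper critical value of $c$ both converge to $c_{d,k}$ as $t\to\infty$. In Theorem \ref{thm:jump} we show that the proportion of $k$-faces lying on cycles jumps at $c_{d,k}$, in contrast to the case of graphs. On the way, Theorem \ref{thm:betti} gives a variational formula for the $k$-th Betti number in a convex window.

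\medskip
For $k=1$ the infimum in \eqref{eq:cdk} corresponds to mean degree one, and the threshold is given by the spread-out limit theorem of Penrose \cite{P}. Bobrowski and Skraba \cite{BS} proved that giant cycles of the \v Cech complex appear in the thermodynamic regime, and conjectured that they do so at sharp thresholds. Duncan, Kahle and Schweinhart \cite{DKS} obtained, for plaquette percolation, sharp threshold functions which may depend on $L$. These are known to converge for $k=1$, for $k=d-1$, and in the self-dual case $d=2k$. Schweinhart and Shuman \cite{SS} treated the self-dual case of Voronoi percolation. Gorski \cite{G} settled $k=1$ on Riemannian manifolds and pointed out that $k\ge2$ needs new tools. Without geometry, our model is the Linial--Meshulam complex, for which Linial and Peled \cite{LP} located the threshold for top homology. Their constant is the one-variable version of \eqref{eq:cdk}.

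We do not settle the conjecture of \cite{BS}, which concerns complexes with $p=1$. For fixed $t$ our bounds leave a window for $c$, which closes only as $t\to\infty$. The coefficients are rational throughout.

\medskip
The obstacle for $k\ge2$ is that surfaces found in neighbouring boxes cannot be joined the way paths are. We avoid joining them. Above the threshold we find a pseudorandom family of $(k-1)$-faces such that almost every $k$-simplex built from them can be filled in $\cR_c$, and we embed a fine triangulation into this family. Below the threshold we show that cycles are locally sparse, and that locally sparse cycles are small.

Several ingredients are borrowed. The tree recursion and its evaluation follow Bordenave, Lelarge and Salez \cite{BLS} and \cite{LP}, and the control of small eigenvalues is L\"uck's \cite{L}. Interpolation with pinned variables is known from the rank problem for sparse matrices \cite{CEGHR}, and the sprinkling argument is modelled on \cite{HKP}. Lemma \ref{lem:sparse} is a robust form of a theorem of Aronshtam, Linial, \L uczak and Meshulam \cite{ALLM}. Its proof uses a weak form of the bound of Kleitman and West \cite{KW} on trees with many leaves.

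The \v Cech complex is treated in Section \ref{sec:cech}.

\section{Preliminaries}

We fix $2\le k\le d-1$. The volume of the unit ball is $\kappa_d$, and distances between lattice points are taken in the maximum norm. The letter $C$ stands for constants which do not depend on $t$ or $L$. Statements about bounded regions are made in $\R^d$. They apply to $\T_L$ once $L$ is large.

\subsection{Poisson point processes}

We use the multivariate Mecke formula, and the Poincar\'e inequality
$$\Var X(\eta_t)\le t\int\E\big(X(\eta_t\cup\{x\})-X(\eta_t)\big)^2dx$$
for square integrable $X$. Both can be found in \cite{LaP}.

\subsection{Random simplicial complexes}

From now on a \emph{face} is a set $\sigma$ of $k+1$ points of $\eta_t$ with $\Delta(\sigma)=1$, and a \emph{facet} is any set of $k$ points. The faces carry independent uniform marks in $[0,1]$. A face is \emph{open} in $\cR_c$ if its mark is at most $c/t$. A \emph{cycle} is a rational chain of open faces without boundary. A \emph{window} is a convex body $W$, and $\cR_c[W]$ is the part of $\cR_c$ contained in $W$. The dimension of its space of cycles is $\beta_k(\cR_c[W])$.

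Two faces are \emph{adjacent} if they share a facet. The restriction of a cycle to a connected component of its support is again a cycle. A face is \emph{located} in the \emph{block} $Q_x=x+[0,1)^d$, $x\in\Z^d$, which contains its barycentre. Adjacent faces are located in blocks at distance at most one.

Let $\mu_j$ be the measure of the set of $(x_1,\dots,x_j)$ for which $\{0,x_1,\dots,x_j\}$ has diameter at most one. This is the constant $\mu_j^{(0)}$ of \cite{AR}. The expected number of open faces located in a block is $c\mu_kt^k/(k+1)!$.

\begin{lemma}\label{lem:var}
Fix $c<c'$ and a window $W$. Let $X$ be a function of the two sets of faces in $W$ which are open in $\cR_c$ and in $\cR_{c'}$. Assume that $X$ changes by at most $2$ if the state of one face is altered. Then $\Var X=O(t^{2k-1})$.
\end{lemma}

\begin{proof}
By the Efron--Stein inequality, $\Var(X\mid\eta_t)$ is at most $C/t$ times the number of faces in $W$. Its expectation is $O(t^k)$. An additional point changes $\E(X\mid\eta_t)$ by at most $2c'\eta_t(W)^k/t$, and the Poincar\'e inequality finishes the proof.
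\end{proof}

The constant of Linial and Peled \cite{LP} can be written as
$$c_k^*=\inf_{0<s\le1}\frac{(k+1)I(s)}{s^{k+1}}\in(0,k+1),\qquad c_2^*=2.75\ldots$$
It controls our constant by
\begin{equation}\label{eq:bounds}
\frac{c_k^*}{\kappa_d}\le c_{d,k}\le c_k^*\,\frac{\mu_{k-1}}{\mu_k}.
\end{equation}
Indeed, the inequality of arithmetic and geometric means gives $\prod q(\tau)\le\sum I(q(\tau))/c_k^*$, and hence $\cA(q)\le\kappa_d\,\cI(q)/c_k^*$. For the upper bound let $q$ be constant on the $k$-tuples of diameter at most one in a large cube, and zero elsewhere. In particular $0<c_{d,k}<\infty$, and giant cycles appear strictly before the $k$-faces outnumber the $(k-1)$-faces.

\subsection{Integer matrices}

Let $B$ be an integer matrix with $n$ rows, let $U=\ker B^T$, and let $P$ be the orthogonal projection onto $U$. We call the row $\tau$ \emph{$\e$-frozen} if $P_{\tau\tau}\le\e$. Equivalently, $f(\tau)^2\le\e\|f\|^2$ for all $f\in U$. The unit vector of the row $\tau$ is $e_\tau$.

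\begin{lemma}\label{lem:int}
Let $u,\e\in(0,1)$.
\begin{enumerate}[(i)]
\item We have
$$0\le u\tr(u+BB^T)^{-1}-\dim U\le n\sqrt u+\frac{2\tr BB^T}{\log(1/u)}.$$
\item Appending the columns $e_\tau$ for all $\e$-frozen rows $\tau$ raises the rank of $B$ by at most
$$n\sqrt\e+\frac{2(n+\tr BB^T)}{\log(1/\e)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the nonzero eigenvalues of a positive semidefinite integer matrix $M$ is a positive integer. Hence for $\gamma<1$ at most $\tr M/\log(1/\gamma)$ eigenvalues lie in $(0,\gamma]$. Taking $M=BB^T$ and $\gamma=\sqrt u$ gives (i).

For (ii), let $D$ be the coordinate projection onto the $\e$-frozen rows, and put $M=BB^T+D$. The rank increases by $\dim U-\dim\ker M$. On $U$ the quadratic form of $M$ coincides with that of $PDP$, whose trace is at most $\e n$. So the form is at most $\sqrt\e$ on the unit vectors of a subspace of dimension at least $\dim U-n\sqrt\e$. Thus $M$ has at least that many eigenvalues in $[0,\sqrt\e]$, and at most $2\tr M/\log(1/\e)$ of them are nonzero.
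\end{proof}

\section{The cycle space in a window}

\subsection{The Poisson tree}

Fix $c>0$, a window $W$ and $\tau\in W^k$. The random tree $\cT_W(\tau)$ has root $\tau$. The children of the root are the faces $\tau\cup\{y\}$, where $y$ runs through a Poisson process on $W$ with intensity measure $c\Delta(\tau,y)\,dy$. The children of such a face are its $k$ other facets. Each of these is the root of an independent tree built by the same rule. Generations are counted in facets.

These trees are the local limits of the complex. Add finitely many fixed points to $\eta_t$, let $\tau_1,\dots,\tau_j$ be distinct facets formed from them, and let $W_i\supset\tau_i$ be windows. Starting from $\tau_i$, explore $n$ generations of the incidence graph between facets and open faces in $W_i$.

When a facet is examined, the unseen points which complete it to an open face form a Poisson process with density $(1-o(1))c\Delta$. Apart from the face through which the facet was reached, a point seen before completes it to an open face with probability $O(1/t)$. The number of examined facets is tight. Therefore
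\begin{equation}\label{eq:local}
\parbox{0.84\textwidth}{as $t\to\infty$, the $j$ neighbourhoods converge in total variation to the first $n$ generations of independent trees $\cT_{W_i}(\tau_i)$.}
\end{equation}

For $u>0$ consider on the tree the recursion
\begin{equation}\label{eq:rec}
x(\tau)=\bigg(1+\sum_\sigma\frac1{u+\sum_{\tau'}x(\tau')}\bigg)^{-1},
\end{equation}
where $\sigma$ runs over the children of $\tau$, and $\tau'$ over the children of $\sigma$. The right-hand side is increasing in $u$ and in the $x(\tau')$. Let $x^-_{u,n}$ and $x^+_{u,n}$ be the values at the root obtained by putting $x=0$, respectively $x=1$, in generation $n$.

After one step the two solutions differ by a factor of at most $1+k/u$. The derivative of $\log(u+e^s)$ is at most $k/(k+u)$ for $e^s\le k$. So every further step multiplies the largest logarithm of their ratio by at most $k/(k+u)$. Hence $x^\pm_{u,n}$ converge uniformly to a common limit $x_u$ as $n\to\infty$. As $u\downarrow0$, the $x_u$ decrease to a solution $x$ of \eqref{eq:rec} with $u=0$, where $1/0=\infty$. We define
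$$q_W(\tau)=\P(x(\tau)=0)$$
for $\tau\in W^k$, and $q_W=0$ elsewhere. This profile is increasing in $W$.

We have $x(\tau)=0$ if and only if, for some child $\sigma$, all $x(\tau')$ vanish. The number of such children is Poisson distributed. Thus
\begin{equation}\label{eq:fix}
q_W(\tau)=1-e^{-\lambda(\tau)},\qquad
\lambda(\tau)=c\int_W\Delta(\tau,y)\prod_{\tau'}q_W(\tau')\,dy,
\end{equation}
and the probability that there are at least two such children is $I(q_W(\tau))$.

\subsection{The Betti number}

\begin{theorem}\label{thm:betti}
For every window $W$ and every $c>0$,
$$
\lim_{t\to\infty}t^{-k}\,\E\beta_k(\cR_c[W])=c\cA(q_W)-\cI(q_W)=\max_q\big(c\cA(q)-\cI(q)\big),
$$
where the maximum is taken over all profiles supported in $W^k$.
\end{theorem}

\begin{proof}
Let $\partial$ be the boundary matrix of $\cR_c[W]$. Its rows are all facets in $W$, and its columns are the open faces. Let $h_u(\tau)$ be the diagonal entry of $u(u+\partial\partial^T)^{-1}$. Then
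$$\frac1{h_u(\tau)}=\min\big\{\|f\|^2+u^{-1}\|\partial^Tf\|^2\colon f(\tau)=1\big\}.$$
On a tree this minimum is computed by \eqref{eq:rec}, because the minimum of $\sum f_i^2/x_i+(a+\sum\pm f_i)^2/u$ over the $f_i$ equals $a^2/(u+\sum x_i)$.

Assume that the first $n$ generations around $\tau$ form a tree. We may force $f$ to vanish from generation $n$ on, or we may drop all terms outside the tree. This gives
\begin{equation}\label{eq:sandwich}
x^-_{u,n}\le h_u(\tau)\le x^+_{u,n}.
\end{equation}
The number of rows and $\tr\partial\partial^T$ have expectation $O(t^k)$. So the Mecke formula, \eqref{eq:local} and Lemma \ref{lem:int}(i) yield
\begin{equation}\label{eq:coker}
t^{-k}\,\E\dim\ker\partial^T\to\frac1{k!}\int_{W^k}\E x(\tau)\,d\tau .
\end{equation}

To evaluate the limit, let $x^\sigma$ be the value at the root after the child $\sigma$ has been deleted. With $0/0=0$, the recursion gives
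$$
x(\tau)+\sum_\sigma\frac{x^\sigma}{x^\sigma+\sum_{\tau'}x(\tau')}
=\mathbf 1\Big(\sum_{\tau'}x(\tau')=0\text{ for at most one }\sigma\Big).
$$
This is checked separately for none, one, and several such children. We take expectations and integrate over $\tau$. By the Mecke formula, the fraction becomes $x_0/(x_0+\dots+x_k)$ for independent values $x_i$ at the $k+1$ facets of $\sigma$. By symmetry it may be replaced by $\mathbf 1(\sum x_i>0)/(k+1)$. So the limit in \eqref{eq:coker} equals
$$
\frac1{k!}\int_{W^k}\big(1-I(q_W)\big)\,d\tau-\frac c{(k+1)!}\int_{W^{k+1}}\Delta(\sigma)\Big(1-\prod_{\tau\subset\sigma}q_W(\tau)\Big)d\sigma .
$$
We obtain $\beta_k$ from $\dim\ker\partial^T$ by adding the number of columns and subtracting the number of rows. This proves the first equality.

It remains to show that the limit is at least $c\cA(q)-\cI(q)$ for every $q$ supported in $W^k$. By continuity we may assume $\sup q<1$. Condition on $\eta_t$. For $s\ge0$ and $\lambda=(\lambda_\tau)\ge0$, form a matrix with a Poisson$(s)$ number of columns $\partial\sigma$ for each face in $W$, and a Poisson$(\lambda_\tau)$ number of columns $e_\tau$ for each facet. All these numbers are independent. Let $N(s,\lambda)$ be the expected nullity of this matrix, and let $\pi_\tau$ be the probability that $e_\tau$ lies in its column span.

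A new column raises the nullity precisely if it lies in the span. This and the Harris inequality give
$$
\frac{\partial N}{\partial\lambda_\tau}=\pi_\tau,\qquad
\frac{\partial N}{\partial s}\ge\sum_\sigma\prod_{\tau\subset\sigma}\pi_\tau .
$$
Put
$$V(s)=\min_{\lambda\ge0}\Big(N(s,\lambda)-\sum_\tau q(\tau)\lambda_\tau\Big).$$
The minimum is attained because $N\ge\sum(\lambda_\tau-1)$, and at a minimizer $\pi_\tau\ge q(\tau)$ for all $\tau$. The function $V$ is Lipschitz. Wherever it is differentiable, its derivative equals $\partial N/\partial s$ at a minimizer, and so it is at least $\sum_\sigma\prod q(\tau)$. From $N(0,\lambda)=\sum(\lambda_\tau-1+e^{-\lambda_\tau})$ we get $V(0)=-\sum I(q(\tau))$. Hence
$$N(p,0)\ge V(p)\ge p\sum_\sigma\prod_{\tau\subset\sigma}q(\tau)-\sum_\tau I(q(\tau)).$$
The right-hand side has expectation $t^k(c\cA(q)-\cI(q))$. Repeated columns contribute $O(t^{k-1})$ to $\E N(p,0)$, and the remaining columns can be coupled to be open in $\cR_c$. This completes the proof.
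\end{proof}

\subsection{Frozen facets}

Fix $0<c_0<c$. We say that a facet is \emph{$\e$-frozen in $W$} if it is an $\e$-frozen row of the boundary matrix of $\cR_{c_0}[W]$. It is then $\e$-frozen in every larger window. A face $\sigma$, open or not, is \emph{filled in $W$} if $\partial\sigma$ is the boundary of a chain in $\cR_c[W]$. In the next theorem the profiles $q_W$ are taken at the parameter $c_0$.

\begin{theorem}\label{thm:frozen}
Let $\e\in(0,1)$.
\begin{enumerate}[(i)]
\item In the setting of \eqref{eq:local}, consider the indicators that $\tau_i$ is $\e$-frozen in $W_i$. For every increasing event, the lower limit of its probability as $t\to\infty$ is at least its probability for independent indicators with means $q_{W_i}(\tau_i)$.
\item The expected number of faces in $W$ which have only $\e$-frozen facets but are not filled in $W$ is at most $Ct^{k+1}/\log(1/\e)$. Here $C$ does not depend on $\e$.
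\end{enumerate}
\end{theorem}

\begin{proof}
We have $P_{\tau\tau}\le h_u(\tau)$. If $x(\tau)=0$ on the tree, then $x^+_{u,n}\le\e$ once $u$ is small and then $n$ is large. Thus (i) follows from \eqref{eq:local} and \eqref{eq:sandwich}.

For (ii), let $E$ be the span of the vectors $e_\tau$ of the $\e$-frozen facets. Start with $\cR_{c_0}[W]$, and add each face at an independent exponential time of rate one, up to time $s=(c-c_0)/t$. The result can be coupled to lie in $\cR_c[W]$.

Let $S$ be the current span of the boundaries. Let $Y$ be the current number of faces whose boundary lies in $E$ but not in $S$. Both $Y$ and $\dim(S+E)-\dim S$ are non-increasing in time, and the latter drops by one at rate at least $Y$. By Lemma \ref{lem:int}(ii) its initial value has expectation at most $Ct^k/\log(1/\e)$. So at the final time $s\,\E Y\le Ct^k/\log(1/\e)$.
\end{proof}

\section{Giant cycles}

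\begin{theorem}\label{thm:main}
Let $2\le k\le d-1$ and $0<c\ne c_{d,k}$. There is a $t_0$ such that the following holds as $L\to\infty$, uniformly in $t\ge t_0$.
\begin{enumerate}[(i)]
\item If $c<c_{d,k}$, then $\P(\iota=0)\to1$.
\item If $c>c_{d,k}$, then $\P(\iota\text{ is surjective})\to1$.
\end{enumerate}
\end{theorem}

\subsection{A result for dependent percolation}

Both parts use the following standard Peierls estimate. Two sites of the discrete torus $(\Z/n\Z)^d$ are neighbours if their distance is one.

\begin{lemma}\label{lem:peierls}
Let $M\ge1$ be an integer. Assume that each site is bad with probability at most $\frac12(5M)^{-d}$, and that sets of sites at distance greater than $M$ are independent. Then the probability that some connected set of bad sites has diameter at least $n/4$ is at most $n^d\,2^{-n/(8M)}$.
\end{lemma}

\begin{proof}
Take a bad path between two sites at distance at least $n/4$. Let $x_1$ be its first site, and let $x_{i+1}$ be the site following the last visit of the path to the $M$-neighbourhood of $x_i$. This yields $j=\lceil n/(8M)\rceil$ bad sites with mutual distances greater than $M$ and consecutive distances $M+1$. There are at most $n^d(5M)^{dj}$ such sequences.
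\end{proof}

\subsection{Below the threshold}

We first show that cycles are locally sparse.

\begin{lemma}\label{lem:few}
Let $c<c_{d,k}$ and $\alpha>0$. There is an $R$ with the following property. For each block $Q_x$ there is an event of probability $1-O(1/t)$, determined by the faces in $x+[-2R,2R]^d$, on which at most $\alpha t^k$ faces located in $Q_x$ lie in the support of some cycle.
\end{lemma}

\begin{proof}
For a cube $W$ and a set $\cK$ of faces, let $Z_W(\cK)$ be the space of chains on the faces of $\cK$ contained in $W$, whose boundary vanishes on all facets at distance greater than one from the complement of $W$. Restricting to the faces in $W$ maps the cycles of $\cK$ into $Z_W(\cK)$. It also maps $Z_{W'}(\cK)$ into $Z_W(\cK)$ for every cube $W'\supset W$.

Fix $c'\in(c,c_{d,k})$ and write $W_R=[-R,R]^d$ for an integer $R\ge3$. An element of $Z_{W_R}(\cR_{c'})$ is a cycle if it vanishes on the faces within distance one of the complement of $W_R$. By \eqref{eq:cdk} and Theorem \ref{thm:betti} we have $\E\beta_k(\cR_{c'}[W_R])=o(t^k)$. Therefore
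\begin{equation}\label{eq:wired}
\E\dim Z_{W_R}(\cR_{c'})\le CR^{d-1}t^k+o(t^k),
\end{equation}
where $C$ does not depend on $R$.

Let $F_x$ be the set of faces located in $Q_x$ which are open in $\cR_{c'}$ but not in $\cR_c$. For a cube $W$ containing these faces put
$$G_x(W)=\dim Z_W(\cR_c\cup F_x)-\dim Z_W(\cR_c).$$
This is the dimension of the space of restrictions to $F_x$ of elements of $Z_W(\cR_c\cup F_x)$. So it is decreasing in $W$. Put $G_x=G_x(x+W_{2R})$. The sets $F_x$ are disjoint, and hence
$$\sum_{\|x\|_\infty\le R-2}G_x\le\sum_{\|x\|_\infty\le R-2}G_x(W_R)\le\dim Z_{W_R}(\cR_{c'}).$$
Stationarity, \eqref{eq:wired} and Lemma \ref{lem:var} now give
\begin{equation}\label{eq:G}
\E G_x\le Ct^k/R+o(t^k),\qquad\Var G_x=O(t^{2k-1}).
\end{equation}

By Lemma \ref{lem:var} there are constants $a,b>0$, independent of $R$, such that with probability $1-O(1/t)$ we have $|F_x|\ge at^k$, and at most $bt^k$ faces located in $Q_x$ are open in $\cR_{c'}$. Remove the latter faces from $\cR_c\cup F_x$ one at a time, in the order of decreasing marks. Given $\eta_t$ and the set $\cR_c\cup F_x$, this order is uniformly random.

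A removal lowers the dimension of $Z_{x+W_{2R}}$ precisely if the removed face lies in the support of the current space. As long as this support has more than $\alpha t^k$ faces in $Q_x$, the conditional probability of this is at least $\alpha/b$.

Let $s_x$ be the number of faces located in $Q_x$ which lie in the support of $Z_{x+W_{2R}}(\cR_c)$. If $s_x>\alpha t^k$ and $|F_x|\ge at^k$, then the above applies to the first $\lfloor at^k\rfloor$ removals, and all of these remove faces of $F_x$. Comparison with a binomial variable shows that
$$\P\Big(s_x>\alpha t^k,\ G_x<\frac{a\alpha}{2b}\,t^k\Big)=O(1/t).$$
For large $R$, \eqref{eq:G} and Chebyshev's inequality give $\P(G_x\ge a\alpha t^k/(2b))=O(1/t)$. So $\{s_x\le\alpha t^k\}$ is the required event.
\end{proof}

Next we show that sparse sets of faces have many free facets. A set $S$ of faces is \emph{$\alpha$-sparse} if at most $\alpha t^k$ of its faces are located in any one block. A face $\sigma\in S$ is \emph{saturated in $S$} if each of its facets lies in another face of $S$.

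\begin{lemma}\label{lem:sparse}
For every $c>0$ there are $\alpha>0$ and an integer $K\ge3$ such that for $J\le t$ the following holds with probability $1-O(1/t)$. Let $S$ be a connected $\alpha$-sparse set of $m\ge K$ open faces, located in blocks within distance $J$ of $Q_x$, at least one of them in $Q_x$. Then more than $m/25$ faces of $S$ are not saturated in $S$.
\end{lemma}

\begin{proof}
Assume that $S$ is a counterexample. Two faces share at most one facet. So a saturated face has degree at least $k+1\ge3$ in the adjacency graph of $S$. Let $T$ be a spanning tree of this graph with the largest possible number $\ell$ of leaves.

Suppose that $v$ has degree at least $3$ in the graph, and that all vertices within $T$-distance two of $v$ have $T$-degree two. Take an edge $vw$ outside $T$, and let $v,v_1,v_2,\dots,w$ be the path in $T$, where possibly $w=v_2$. Replacing $v_1v_2$ by $vw$ increases the number of leaves, a contradiction.

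Hence every saturated face is within $T$-distance two of a vertex whose $T$-degree is not two. There are at most $2\ell$ such vertices, and their degrees sum to at most $4\ell$. So at most $10\ell$ faces are saturated. As at least $24m/25$ faces are saturated, $T$ has at least $m/20$ saturated leaves.

For each saturated leaf fix $k+1$ other faces of $S$ which cover its facets. Select each saturated leaf with probability $1/2$, and keep it if none of these $k+1$ faces is selected. With $\theta=2^{-k-2}/20$, at least $\theta m$ leaves are kept on average. Therefore $S$ is a disjoint union $S_1\cup S_2$ such that $S_1$ is connected, $|S_2|=\lceil\theta m\rceil$, and all facets of faces of $S_2$ are facets of faces of $S_1$.

We estimate the expected number of such pairs. With probability $1-O(1/t)$, every block within distance $J+4$ of $Q_x$ holds at most $3t$ points. Condition on such a configuration. Each face is adjacent to at most $Ct$ faces, and $S_1$ contains one of at most $Ct^{k+1}$ faces near $Q_x$. So the expected number of open connected sets $S_1$ is at most $t^{k+1}C^m$.

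Given $S_1$, let $n_y$ be the number of its facets whose points are within distance one of $Q_y$. Then $\sum n_y\le Cm$ and $n_y\le C\min(\alpha t^k,m)$. By the Loomis--Whitney inequality, at most $n_y^{1+1/k}$ faces located in $Q_y$ have all their facets among these. Hence $S_2$ is chosen from at most $Cm\min(\alpha t^k,m)^{1/k}$ faces, each open with probability $c/t$. For small $\alpha$ the expected number of pairs is therefore at most
$$t^{k+1}\Big(C\min\big(\alpha,mt^{-k}\big)^{\theta/k}\Big)^m,$$
where $C$ does not depend on $\alpha$.

Choose $\alpha$ with $C\alpha^{\theta/k}\le1/2$. Then the sum over $m>\sqrt t$ is $O(1/t)$. For $m\le\sqrt t$ the bracket is at most $Ct^{-\theta/k}$. So the sum over $K\le m\le\sqrt t$ is $O(1/t)$ if $K\ge k(k+2)/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $\alpha$ and $K$ from Lemma \ref{lem:sparse}, then $R$ from Lemma \ref{lem:few}, and put $J=K+\lceil25(k+1)\log t\rceil$. Call $Q_x$ \emph{good} if the conclusion of Lemma \ref{lem:sparse} holds at $Q_x$, and the event of Lemma \ref{lem:few} holds at all blocks within distance $J$. A block is bad with probability $O(J^d/t)$, and the range of dependence is $O(J)$.

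Let $z$ be a cycle with connected support, and assume that some face $\sigma$ of the support is located in a good block. We claim that the support has fewer than $K$ faces. Assume otherwise, and let $S_j$ be the set of its faces at most $j$ adjacency steps from $\sigma$. For $K\le j\le J$ the set $S_j$ is connected and $\alpha$-sparse, and it has at least $K$ faces. Since $z$ is a cycle, every face of $S_{j-1}$ is saturated in $S_j$. So Lemma \ref{lem:sparse} gives $|S_j|\ge\frac{25}{24}|S_{j-1}|$, and thus
$$t^{k+1}\le\Big(\frac{25}{24}\Big)^{J-K}\le|S_J|\le\alpha t^k(2J+1)^d.$$
This is false for large $t$, which proves the claim.

If there is a giant cycle, there is one with connected support. It is not contained in an embedded cube. So for large $L$ it has at least $K$ faces, and the blocks in which they are located form a connected set of diameter at least $L/4$. By the claim all these blocks are bad.

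If $L\ge t^{1/(2d)}$, then $J=O(\log L)$, and for $t\ge t_0$ Lemma \ref{lem:peierls} bounds the probability of this event by $L^d2^{-L/(C\log L)}$. If $L\le t^{1/(2d)}$, the probability that there is any bad block is $O(t^{-1/3})=O(L^{-2d/3})$.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $c_0\in(c_{d,k},c)$. Profiles and frozen facets refer to $c_0$.

\smallskip
\emph{Step 1: a set of shapes.}
By \eqref{eq:cdk} and Theorem \ref{thm:betti} there is a window $W$ with $\cA(q_W)>0$. Let $R=1+\operatorname{diam}W$. For a $k$-tuple $\tau$ of diameter at most one, let $W(\tau)$ be the ball of radius $R$ about its barycentre, and put $\bar q(\tau)=q_{W(\tau)}(\tau)$. This function is translation invariant, and $\bar q\ge q_W$. So for some $q_0>0$ the translation invariant set
$$\cG=\{\sigma\colon\Delta(\sigma)=1\text{ and }\bar q(\tau)\ge q_0\text{ for all facets }\tau\subset\sigma\}$$
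has positive measure. Let $(a_0,\dots,a_k)$ be a Lebesgue density point of $\cG$ with $a_0=0$.

\smallskip
\emph{Step 2: a template.}
Let $1/h$ be an integer. Let $\Gamma$ be the barycentric subdivision of the $k$-skeleton of the cubical lattice $h\Z^d$, whose $k$-cells we call \emph{plaquettes}. The centre $v$ of an $i$-cell gets the colour $i(v)=i$. Every $k$-simplex of $\Gamma$ has one vertex of each colour $0,\dots,k$. Each vertex lies in at most $D=D(d,k)$ simplices. Put
$$y_v=v+a_{i(v)}+\xi_v,$$
where $\xi_v$ depends only on the orbit of $v$ under $h\Z^d$. For different orbits the $\xi_v$ are independent and uniform in the ball of radius $h$.

Let $v_0,\dots,v_k$ be a $k$-simplex, ordered by colour. After translation by $-v_0$, the tuple $(y_{v_0},\dots,y_{v_k})$ is uniformly distributed on a fixed proportion of a ball of radius $Ch$ about $(a_0,\dots,a_k)$. So it is a density point of $\cG$ with probability tending to one as $h\to0$. The number of orbits of simplices does not depend on $h$. We may therefore fix $h$ and the $\xi_v$ so that the $y_v$ are distinct and all these tuples are density points of $\cG$. By periodicity the template descends to $\T_L$.

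\smallskip
\emph{Step 3: a random embedding.}
Let $m$ be large and let $\rho,\e$ be small, with $\rho$ so small that the balls $B(y_v,\rho)$ are disjoint. Call a facet $\tau$ \emph{usable} if it has diameter at most one and is $\e$-frozen in $W(\tau)$. For each vertex $v$ draw at random a list of $m$ points of $\eta_t\cap B(y_v,\rho)$.

We choose points $X_v$ from the lists, colour by colour in increasing order. The point $X_v$ is the first one in the list of $v$ for which all $(k-1)$-simplices of $\Gamma$ whose vertex of largest colour is $v$ are mapped to usable facets. If there is no such point, we say that $v$ \emph{fails}, and we take the first point. If a ball holds fewer than $m$ points, its vertex and all choices depending on it are left undefined.

For a $k$-simplex $\gamma$ of $\Gamma$, let $W_\gamma$ be the ball of radius $R+4$ about $y_{v_0}$, where $v_0$ is its vertex of colour $0$. We call $\gamma$ \emph{good} if its image under $v\mapsto X_v$ is a face which is filled in $W_\gamma$.

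Only finitely many lists influence $\gamma$. As $t\to\infty$, all their balls hold at least $\kappa_d\rho^dt/2$ points with probability $1-o(1)$. A Poisson variable with large mean is close in total variation to its shift by $m$. So up to an error $o(1)$, these lists consist of independent uniform points added to a Poisson process. Apart from this error, $\gamma$ can fail to be good only in the following three ways.
\begin{enumerate}[(a)]
\item For some $k$-simplex meeting $\gamma$, some choice of points from its lists is not in $\cG$. By Step 2, for fixed $m$ the probability of this tends to zero as $\rho\to0$.
\item Case (a) does not occur, but a vertex $v$ of $\gamma$ fails. There are at most $m^D$ choices for the neighbours of $v$. Given such a choice, each of the $m$ points in the list of $v$ needs at most $D$ facets to be usable. All these facets are distinct and satisfy $\bar q\ge q_0$. We apply Theorem \ref{thm:frozen}(i) for fixed positions and integrate. The probability is at most
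$$(k+1)\,m^D(1-q_0^D)^m+o(1).$$
\item Some choice from the lists of $\gamma$ is a face which has only usable facets but is not filled in $W_\gamma$. These facets are $\e$-frozen in $W_\gamma$. By Theorem \ref{thm:frozen}(ii) the probability is at most
$$\frac{C\,m^{k+1}\rho^{-d(k+1)}}{\log(1/\e)}+o(1).$$
\end{enumerate}
We choose first $m$, then $\rho$, then $\e$, and finally $t_0$. In this way the probability that $\gamma$ is not good becomes as small as we wish for all $t\ge t_0$. The range of dependence is at most $2R+C$, regardless of these choices.

Call a plaquette good if all $k$-simplices of its subdivision are good. Call a site of $h\Z^d/L\Z^d$ bad if it is the lowest corner of a plaquette which is not good. By Lemma \ref{lem:peierls}, with probability tending to one uniformly in $t\ge t_0$, every connected set of bad sites has diameter less than $L/4$. We assume this from now on.

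\smallskip
\emph{Step 4: homology.}
The cycles made of good plaquettes span $H_k(\T_L;\Q)$. For otherwise some nonzero class in $H^k(\T_L;\Q)$ vanishes on all of them. After subtracting a coboundary, this class is represented by a cubical cocycle supported on plaquettes which are not good. Split the support according to the connected sets of bad sites. Two plaquettes in a common $(k+1)$-cell have equal or neighbouring lowest corners, so each piece is a cocycle. Since $k<d$, each piece misses a translate of every coordinate $k$-torus. Hence all pieces are zero in cohomology, a contradiction.

Now take a cycle of good plaquettes, subdivide it, and move every vertex $v$ to $X_v$. The displacement is bounded, so we obtain a cycle of faces in the same class of $H_k(\T_L;\Q)$. Replace each of its faces by a chain of open faces with the same boundary, inside the corresponding ball $W_\gamma$. For large $L$ these balls are embedded, and the class does not change. The result is a cycle of $\cR_c$. Thus $\iota$ is surjective.
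\end{proof}

\subsection{The jump at the threshold}

Let $\pi$ be the expected number of open faces which lie in the support of some cycle, divided by the expected number of open faces.

\begin{theorem}\label{thm:jump}
There is a $\pi_0=\pi_0(d,k)>0$ such that, as $t,L\to\infty$, we have $\pi\to0$ for every $c<c_{d,k}$, and $\liminf\pi\ge\pi_0$ for every $c>c_{d,k}$.
\end{theorem}

\begin{proof}
The number of open faces located in a block has second moment $O(t^{2k})$. So the first claim follows from Lemma \ref{lem:few}, in which $\alpha$ is arbitrary.

For the second claim take $c_{d,k}<c_0<\min(c,2c_{d,k})$. An open face lies on a cycle if and only if its boundary is spanned by the boundaries of the other open faces. This event is independent of the mark of the face. Thus $\pi$ differs by at most $p$ from the expected number of faces with $\partial\sigma$ spanned by the open faces, divided by the expected number of all faces. Using stationarity and both parts of Theorem \ref{thm:frozen}, and letting $\e\to0$, we get
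$$\liminf\pi\ge\frac{(k+1)!\,\cA(q_W)}{\mu_k\operatorname{vol}W}$$
for every window $W$.

Let $W$ run through the cubes $[-n,n]^d$. Then $q_W$ increases to the function $q=\sup_Wq_W$, which is translation invariant, is not almost everywhere zero, and satisfies \eqref{eq:fix} on $\R^d$. We obtain $\liminf\pi\ge a/\mu_k$, where
$$a=\int\Delta(\sigma)\prod_{\tau\subset\sigma}q(\tau)\,dx_1\cdots dx_k,\qquad\sigma=(0,x_1,\dots,x_k).$$
Put $b=\int q(0,x_1,\dots,x_{k-1})^2\,dx_1\cdots dx_{k-1}>0$. From $q\le\lambda$ in \eqref{eq:fix} we get $b\le c_0a$. The Loomis--Whitney inequality on $B(0,2)^{k+1}$, together with $q^k\le q^2$, gives
$$\kappa_d\,a\le\Big(\int_{B(0,2)^k}q^k\Big)^{1+1/k}\le(2^d\kappa_d\,b)^{1+1/k}.$$
Hence $0<a\le Ca^{1+1/k}$, with $C$ depending only on $d$ and $k$. This bounds $a$ from below.
\end{proof}

\section{The \v Cech complex}\label{sec:cech}

In the \v Cech complex a set of points spans a simplex if the balls of radius $1/2$ about these points have a common point. Let $\Delta^c(\sigma)$ be the indicator of this property for $k+1$ points. Define $c^{\,c}_{d,k}$ by \eqref{eq:cdk} with $\Delta^c$ in place of $\Delta$.

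The proofs above use only that $\Delta$ is a measurable, symmetric and translation invariant indicator, that it vanishes on tuples of diameter greater than one, and that it is not almost everywhere zero. All this holds for $\Delta^c$. The bounds \eqref{eq:bounds} remain valid when $\mu_j$ is replaced by its \v Cech analogue, the constant $\nu_j^{(0)}$ of \cite{AR}.

\begin{theorem}
Keep the $(k-1)$-skeleton of the \v Cech complex over $\eta_t$, and keep each $k$-face independently with probability $c/t$. Then Theorems \ref{thm:betti}, \ref{thm:main} and \ref{thm:jump} hold for this complex, with $\Delta^c$ and $c^{\,c}_{d,k}$ in place of $\Delta$ and $c_{d,k}$.
\end{theorem}

\end{document}
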